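\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A dichotomy between local surjectivity and rigidity for $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Q$-curvature, $Q$-singular space, local surjectivity, rigidity}

\begin{abstract}
Lin and Yuan proved that the $Q$-curvature map of a closed manifold is locally surjective at every metric which is not $Q$-singular. We replace their hypothesis by a necessary and sufficient condition: in every dimension $n\ge3$, local surjectivity fails exactly at the $Q$-flat metrics near which $Q\ge0$ forces $Q\equiv0$. In particular it holds whenever $Q\not\equiv0$, and there we obtain a continuous right inverse with an optimal H\"older estimate. We also show that every Ricci-flat metric is rigid, without any stability or integrability assumption. The converse is false, even outside dimension four, as we show by a sixteen-dimensional nilmanifold.
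\end{abstract}

\maketitle

\section{Introduction}

Gaussian curvature has two well-known scalar generalizations to a Riemannian manifold $(M^n,g)$ with $n\ge3$. One is the scalar curvature $R_g$. The other is Branson's $Q$-curvature
\begin{equation}\label{eq:Q}
Q_g=A_n\Delta_gR_g+B_n|Ric_g|^2+C_nR_g^2,
\end{equation}
where $A_n=-\frac1{2(n-1)}$, $B_n=-\frac2{(n-2)^2}$ and $C_n=\frac{n^2(n-4)+16(n-1)}{8(n-1)^2(n-2)^2}$. On a closed four-manifold it appears, together with the Weyl tensor, in the \emph{Gauss--Bonnet--Chern formula}
\begin{equation}\label{eq:GBC}
\int_M\Big(Q_g+\frac14|W_g|^2\Big)dv_g=8\pi^2\chi(M).
\end{equation}

In this article $M$ is always closed and connected, and $n\ge3$. We give the space $\mathcal M$ of smooth metrics and the space $C^\infty(M)$ their $C^\infty$ topologies. We ask when all small changes of $Q$-curvature can be produced by small changes of the metric.

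\begin{definition}
The map $Q:\mathcal M\to C^\infty(M)$ is \emph{locally surjective} at $\bar g$ if the image of every neighborhood of $\bar g$ is a neighborhood of $Q_{\bar g}$. The metric $\bar g$ is \emph{$Q$-rigid} if $Q_{\bar g}\equiv0$ and $\bar g$ has a neighborhood in which $Q_g\ge0$ implies $Q_g\equiv0$.
\end{definition}

For scalar curvature this question goes back to Fischer and Marsden (\cite{FM}). Let $\Gamma_g$ be the linearization of $Q$ at $g$ and $\Gamma_g^*$ its formal adjoint. Following Chang, Gursky and Yang (\cite{CGY}), one calls $g$ \emph{$Q$-singular} if $\ker\Gamma_g^*\ne\{0\}$. Elements of this kernel are called \emph{potentials}. Lin and Yuan (\cite[Theorem 1.4]{LY1}) proved that $Q$ is locally surjective at every metric which is not $Q$-singular, and Case, Lin and Yuan (\cite{CLY}) extended this to other invariants under the same hypothesis. On the other hand, flat metrics are $Q$-rigid (\cite[Theorem 1.9]{LY1}), so some hypothesis is needed.

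These results leave open the other $Q$-singular metrics, among them the round sphere. There Delano\"e and Robert (\cite{DR}) showed that the local image of the conformal class satisfies no scalar constraint. Global prescription theorems, in which the new metric need not be close to the old one, can be found in \cite{CC}.

Our main result says that rigidity is the only obstruction.

\begin{theorem}\label{thm:main}
For any metric $\bar g$ on $M$, the following are equivalent:
\begin{itemize}
\item[(a)] $Q$ is locally surjective at $\bar g$;
\item[(b)] $\bar g$ is a limit of non-$Q$-singular metrics $g_j$ with $Q_{g_j}=Q_{\bar g}$;
\item[(c)] $\bar g$ is not $Q$-rigid.
\end{itemize}
In particular, $Q$ is an open map on the set of all metrics with $Q_g\not\equiv0$.
\end{theorem}

Away from $Q$-flat metrics we also find the optimal estimate, with no loss of derivatives.

\begin{theorem}\label{thm:holder}
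Suppose $Q_{\bar g}\not\equiv0$, and let $k\ge0$ and $0<\alpha<1$. On the smooth functions in a $C^{k,\alpha}$-neighborhood of $Q_{\bar g}$ there is a map $\psi\mapsto g_\psi\in\mathcal M$, continuous from $C^{k,\alpha}$ to $C^{k+4,\alpha}$, such that
$$Q_{g_\psi}=\psi,\qquad \|g_\psi-\bar g\|_{C^{k+4,\alpha}}\le C\|\psi-Q_{\bar g}\|_{C^{k,\alpha}}^{1/2}.$$
The exponent $1/2$ cannot be increased at any $Q$-singular metric.
\end{theorem}

The delicate case of Theorem \ref{thm:main} is that of a $Q$-flat metric, where the failure of rigidity need not be visible in the first or second variation. We treat it by showing that $Q$-curvature can always be decreased, uniformly near any metric.

\begin{theorem}\label{thm:down}
For any metric $\bar g$ and any $k\ge0$ there are a neighborhood $\mathcal U$ of $\bar g$, an integer $\ell$ and constants $\eps_0,C>0$ with the following property. If $g\in\mathcal U$ and $\rho\ge0$ is a smooth function with $0<\|\rho\|_{C^\ell}<\eps_0$, then there is a non-$Q$-singular metric $\hat g$ with
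$$Q_{\hat g}=Q_g-\rho,\qquad \|\hat g-g\|_{C^k}\le C\|\rho\|_{C^\ell}^{1/2}.$$
\end{theorem}

The proof cancels the cokernel of $\Gamma_g$ by the quadratic effect of many small transverse-traceless bumps. The use of second order terms for this purpose is familiar from control theory (\cite[Chapter 20]{AS}). It appears in the obstruction-free gluing of Czimek and Rodnianski (\cite{CR}), and with localized bumps in that of Mao, Oh and Tao (\cite{MOT}). Dahl and Kr\"oncke (\cite{DK}) used it for scalar curvature near Einstein metrics. Compare also Lohkamp's $C^0$-small deformations which decrease scalar curvature (\cite{Lo}). The additional difficulty here is that $\rho$ may concentrate near the zeros of a potential. Unique continuation shows that the resulting loss is polynomial, and interpolation then absorbs it.

Next we ask which metrics are $Q$-rigid. Lin and Yuan (\cite{LY2}) proved the rigidity of strictly stable Ricci-flat metrics in a $C^4$-neighborhood. They remarked that stability is enough, and asked whether an unstable Ricci-flat manifold can carry positive $Q$-curvature. We show that this never happens near the Ricci-flat metric.

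\begin{theorem}\label{thm:RF}
For every $D>0$ there is $\eps=\eps(n,D)>0$ such that any $(M^n,g)$ with
$$|Rm_g|\le D,\quad \operatorname{diam}(g)\le D,\quad \Vol(g)\ge D^{-1},\quad |R_g|\le\eps,\quad Q_g\ge0$$
is Ricci-flat. In particular, if $\bar g$ is any Ricci-flat metric, then every metric $g$ which is sufficiently $C^2$-close to $\bar g$ and has $Q_g\ge0$ is Ricci-flat.
\end{theorem}

An Einstein metric has $Q=\frac{n^2-4}{8n(n-1)^2}R^2$. Hence Theorems \ref{thm:main} and \ref{thm:RF} complete \cite[Corollary 1.5]{LY1}, which covers non-spherical Einstein metrics with $R>0$.

\begin{corollary}
$Q$ is locally surjective at an Einstein metric if and only if that metric is not Ricci-flat.
\end{corollary}

In dimension four, \eqref{eq:GBC} gives further $Q$-rigid metrics, such as the product $S^1\times S^3$. In other dimensions one might expect only the Ricci-flat ones, since closed scalar-flat vacuum static spaces are Ricci-flat (\cite{FM}). This is false.

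\begin{theorem}\label{thm:nil}
There is a closed $16$-dimensional nilmanifold with a $Q$-rigid metric of constant negative scalar curvature.
\end{theorem}

Thus condition (c) cannot be replaced by ``not Ricci-flat'', even if dimension four is excluded. We do not obtain a list of all $Q$-rigid metrics.

Section 2 fixes notation and records the second variation. Section 3 studies potentials and their perturbations. Theorems \ref{thm:main}, \ref{thm:holder} and \ref{thm:down} are proved in Section 4, and Theorem \ref{thm:RF} in Section 5. Section 6 treats dimension four and proves Theorem \ref{thm:nil}.

\section{Notations and conventions}

We write $S_2(M)$ for the smooth symmetric $2$-tensors, $\Delta=g^{ij}\nabla_i\nabla_j$ and $(\delta h)_i=-\nabla^jh_{ij}$. We fix $\alpha\in(0,1)$ and abbreviate
$$|\cdot|_k=\|\cdot\|_{C^{k,\alpha}},\qquad \|\cdot\|_j=\|\cdot\|_{W^{j,2}}.$$
The linearizations of the Ricci and scalar curvatures are
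\begin{equation}\label{eq:lin}
\begin{split}
(Ric'h)_{ij}&=-\tfrac12\big(\Delta_Lh_{ij}+\nabla_i\nabla_j\tr h+\nabla_i(\delta h)_j+\nabla_j(\delta h)_i\big),\\
R'h&=-\Delta\tr h+\delta^2h-Ric\cdot h,
\end{split}
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian. By \cite[Propositions 3.3 and 3.4]{LY1}, up to differential operators of order at most two,
\begin{equation}\label{eq:Gamma}
\Gamma_gh\equiv A_n\Delta(R'h),\qquad \Gamma_g^*f\equiv A_n(\nabla^2\Delta f-g\Delta^2f).
\end{equation}
Since $Q$ is a smooth map from $C^{k+4,\alpha}$ metrics to $C^{k,\alpha}$ functions, we can expand
\begin{equation}\label{eq:taylor}
Q_{g+h}=Q_g+\Gamma_gh+q(h,h)+E(h).
\end{equation}
Here $q=q_g$ is a symmetric bilinear differential operator. For small $h$ we have $|E(h)|_k\le C|h|_{k+4}^3$ and $\|DE(h)\|\le C|h|_{k+4}^2$, locally uniformly in $g$.

\begin{lemma}\label{lem:second}
For $f\in C^\infty(M)$, the quantity $\int_MfQ_{g+h}\,dv_g$ is the integral of a smooth function of $(h,\nabla h,\nabla^2h)$ which is linear in $(f,\nabla f,\nabla^2f)$. If $\|f\|_{C^2}\le1$, then
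\begin{gather}
\Big|\int_Mf\,q(h,h')\,dv_g\Big|\le C\|h\|_2\|h'\|_2,\label{eq:qbound}\\
\int_Mf\,q(h,h)\,dv_g=\int_Mf\Big(B_n|Ric'h|^2+C_n(R'h)^2-\frac{A_n}2(R'h)\Delta\tr h\Big)dv_g+O(\|h\|_1\|h\|_2).\label{eq:qmain}
\end{gather}
The constants depend only on $n$ and a curvature bound for $g$.
\end{lemma}

\begin{proof}
Let $\hat g=g+h$ and $\Xi^l_{ij}=\frac12\hat g^{lp}(\nabla_ih_{jp}+\nabla_jh_{ip}-\nabla_ph_{ij})$. Integration by parts gives
$$\int_Mf\Delta_{\hat g}R_{\hat g}\,dv_g=\int_MR_{\hat g}\Big[\nabla_j\nabla_i(f\hat g^{ij})+\nabla_l(f\hat g^{ij}\Xi^l_{ij})\Big]dv_g.$$
With \eqref{eq:Q}, this proves the first assertion and hence \eqref{eq:qbound}. The bracket, $R_{\hat g}$ and $Ric_{\hat g}$ are affine in $\nabla^2h$. The second order part of the linearization of the bracket is $-\frac12f\Delta\tr h$. So the quadratic terms with two factors $\nabla^2h$ are those displayed in \eqref{eq:qmain}.
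\end{proof}

\section{Potentials of $Q$-singular spaces}

In this section and the next, we fix $\bar g$ and $k\ge0$, and put $K=\ker\Gamma_{\bar g}^*$ and $m=\dim K$. We allow $m=0$. The letter $\mathcal U$ denotes a sufficiently small neighborhood of $\bar g$ in $\mathcal M$. Constants may depend on $\bar g$, $k$ and $\alpha$, but not on $g\in\mathcal U$.

\begin{lemma}\label{lem:split}
For $g\in\mathcal U$ there are an $m$-dimensional space $K_g\subset C^\infty(M)$, depending continuously on $g$ with $K_{\bar g}=K$, and a linear operator $S_g$ from functions to symmetric $2$-tensors, preserving smoothness, such that
$$\Gamma_gS_g=I-\Pi_g,\qquad |S_g\phi|_{k+4}\le C|\phi|_k,\qquad \|S_g\phi\|_2\le C\|\phi\|_{-2}.$$
Here $\Pi_g$ is the $L^2(dv_g)$-orthogonal projection onto $K_g$. Moreover, suppose $h=h_0+S_g\phi$ is $C^0$-small, with $h_0$ smooth and $\phi\in C^{k,\alpha}$. If $Q_{g+h}$ is smooth, then so is $h$.
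\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, the nonnegative self-adjoint operator $\mathcal D_g=\Gamma_g\Gamma_g^*$ is elliptic, with symbol $(n-1)A_n^2|\xi|^8$. Also $\ker\mathcal D_{\bar g}=K$. Take a small circle around $0$ which separates it from the nonzero spectrum of $\mathcal D_{\bar g}$. Let $\Pi_g$ be the spectral projection of $\mathcal D_g$ for this circle, let $K_g$ be its range, and set
$$S_g=\Gamma_g^*(\mathcal D_g+\Pi_g)^{-1}(I-\Pi_g).$$
The resolvents on the circle gain eight derivatives in each H\"older or Sobolev space, and they are continuous in $g$ in the corresponding operator norms. The same is then true of $(\mathcal D_g+\Pi_g)^{-1}$. This gives the continuity of $K_g$ and the two estimates. The identity holds because $\Pi_g$ commutes with $\mathcal D_g$.

Finally, $S_g\phi=\Gamma_g^*u$ with $u\in C^{k+8,\alpha}$. The linearization of $u\mapsto Q(g+h_0+\Gamma_g^*u)$ is $\Gamma_{g+h}\Gamma_g^*$, which is elliptic when $h$ is $C^0$-small. So $u$ is smooth by Schauder theory.
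\end{proof}

After shrinking $\mathcal U$, any fixed $C^j$-norm is uniformly equivalent to the $L^2$-norm on $K_g$. We next bound the order of vanishing of the functions in $K_g$.

\begin{lemma}\label{lem:order}
There are an integer $d\ge0$ and constants $c,r_0>0$ such that
$$\int_{B_r(x)}f^2dv_g\ge c\,r^{n+2d}\int_Mf^2dv_g$$
for all $g\in\mathcal U$, $f\in K_g$, $x\in M$ and $0<r\le r_0$.
\end{lemma}

\begin{proof}
First let $f\in K$ and put $V=(f,\nabla f,\nabla^2f)$. By \eqref{eq:Gamma}, the trace of $\Gamma_{\bar g}^*f=0$ gives $|\Delta^2f|\le C|V|$. The full equation then gives $|\nabla^2\Delta f|\le C|V|$. Commuting derivatives, we obtain
$$|\Delta V|\le C(|V|+|\nabla V|).$$
By Aronszajn's theorem (\cite{A}), a solution of such a system of inequalities which vanishes to infinite order at a point is identically zero.

Consider the compact sets of pairs $(x,f)\in M\times K$ such that $\|f\|_0=1$ and the $j$-jet of $f$ vanishes at $x$. They decrease with $j$ and have empty intersection, so one of them, say for $j=d$, is empty. By compactness and the continuity of $K_g$, the $d$-jet of any $f\in K_g$ with $\|f\|_0=1$ has norm at least $c$ at every point. In normal coordinates at $x$, its Taylor polynomial of degree $d$ therefore has $L^2(B_r)$-norm at least $cr^{n/2+d}$. The remainder has norm at most $Cr^{n/2+d+1}$, and the lemma follows.
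\end{proof}

\section{Stability of $Q$-curvature}

We drop the subscript $g$ from $\Gamma$, $S$ and $\Pi$. The first step is to find solutions of the linearized equation whose quadratic term, tested against $K_g$, approximates a given nonpositive function.

\begin{lemma}\label{lem:bumps}
Let $b=k+3$. There is $s_0>0$ with the following property. For $g\in\mathcal U$, $0<s\le s_0$ and a continuous function $0\le\rho\le\eps$, there is a linear map $H:C^\infty(M)\to\ker\Gamma\subset S_2(M)$ such that
\begin{gather}
|Ha|_{k+4}\le Cs^{-b}\eps^{1/2}\|a\|_{C^0},\label{eq:H1}\\
\big\|\Pi\big(q(Ha,Ha')+\rho aa'\big)\big\|_0\le Cs\,\eps\|a\|_{C^1}\|a'\|_{C^1}.\label{eq:H2}
\end{gather}
For fixed $g$ and $s$, the map $H$ depends continuously on $\rho$.
\end{lemma}

\begin{proof}
On $\mathbb R^n$ consider the vectors of differential operators
$$U=(\partial_2,-\partial_1,0,\dots,0),\qquad V=(\partial_1\partial_3,\partial_2\partial_3,-\partial_1^2-\partial_2^2,0,\dots,0).$$
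They satisfy $\sum\partial_iU_i=\sum\partial_iV_i=\sum U_iV_i=0$. So for $\chi\in C_c^\infty(B_{1/2})$, the tensor $T_{il}=(U_iV_l+U_lV_i)\chi$ is trace-free and divergence-free. The Fourier transform shows that $\Delta T\ne0$ unless $\chi=0$. Fix an $(m+1)$-dimensional space $\mathcal T$ of such tensors.

Let $\{x_j\}$ be a maximal $s$-separated subset of $(M,g)$. In normal coordinates $y$ at $x_j$, put
$$h_j(y)=s^{2-n/2}\,T^{(j)}(y/s),\qquad T^{(j)}\in\mathcal T.$$
These tensors have disjoint supports. Since $\dim\mathcal T>m$, we can choose $T^{(j)}$ so that
\begin{equation}\label{eq:choice}
\Pi\Gamma h_j=0,\qquad \frac{B_n}4\int_{\mathbb R^n}|\Delta T^{(j)}|^2dy=-1.
\end{equation}
The $T^{(j)}$ then lie in a fixed compact subset of $\mathcal T$, so $\|h_j\|_2\le C$ and $\|h_j\|_1\le Cs$. Comparing \eqref{eq:lin} with its Euclidean version, we have pointwise
\begin{equation}\label{eq:hj}
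R'h_j=O(s^{1-n/2}),\qquad Ric'h_j=-\tfrac12s^{-n/2}(\Delta T^{(j)})(y/s)+O(s^{1-n/2}).
\end{equation}
Let $f\in K_g$ with $\|f\|_0=1$. From \eqref{eq:qmain}, \eqref{eq:choice} and \eqref{eq:hj} we get
\begin{equation}\label{eq:dirac}
\int_Mf\,q(h_j,h_j)\,dv_g=-f(x_j)+O(s).
\end{equation}

Partition $M$ into Borel sets $\Omega_j\subset B_s(x_j)$ and let $c_j=\int_{\Omega_j}\rho\,dv_g$. Then $c_j\le C\eps s^n$ and $\sum c_j\le C\eps$. Define
$$H_0a=\sum_j\sqrt{c_j}\,a(x_j)h_j,\qquad Ha=H_0a-S\Gamma H_0a.$$
This is continuous in $\rho$, and $\Gamma Ha=\Pi\Gamma H_0a=0$. Since the supports are disjoint, $\|H_0a\|_{C^{k+5}}\le C\eps^{1/2}s^{-k-3}\|a\|_{C^0}$. This gives \eqref{eq:H1}.

For \eqref{eq:H2}, assume $\|a\|_{C^1},\|a'\|_{C^1}\le1$. Disjointness gives $\|H_0a\|_2\le C\eps^{1/2}$. Together with Lemma \ref{lem:split}, \eqref{eq:Gamma} and \eqref{eq:hj}, it also gives
$$\|Ha-H_0a\|_2\le C\|\Gamma H_0a\|_{-2}\le C\big(\|R'H_0a\|_0+\|H_0a\|_0\big)\le Cs\,\eps^{1/2}.$$
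Since $q(h_i,h_j)=0$ for $i\ne j$, we conclude from \eqref{eq:qbound} and \eqref{eq:dirac} that
$$\int_Mf\,q(Ha,Ha')\,dv_g=-\sum_jc_j\,(faa')(x_j)+O(s\eps)=-\int_Mf\rho aa'\,dv_g+O(s\eps).$$
This is \eqref{eq:H2}.
\end{proof}

Now we solve the nonlinear equation. It is essential that the dependence on the parameter $\kappa$ below is polynomial.

\begin{proposition}\label{prop:solve}
There are an integer $\beta$ and constants $c,C>0$ with the following property. Let $g\in\mathcal U$, let $\rho\ge0$ be smooth with $\eps:=|\rho|_k>0$, and let $0<\kappa\le1$. Suppose that $\eps\le c\kappa^\beta$ and
\begin{equation}\label{eq:kappa}
\int_M\rho f^2dv_g\ge\kappa\eps\int_Mf^2dv_g\qquad\text{for all }f\in K_g.
\end{equation}
Then there is a smooth non-$Q$-singular metric $\hat g$ with
$$Q_{\hat g}=Q_g-\rho,\qquad |\hat g-g|_{k+4}\le C(\kappa^{-\beta}\eps)^{1/2}.$$
For fixed $g$ and $\kappa$, the map $\rho\mapsto\hat g$ is continuous from $C^{k,\alpha}$ to $C^{k+4,\alpha}$.
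\end{proposition}

\begin{proof}
Let $\theta\in(0,1)$ be a small constant, to be fixed below. The constants in the estimates will not depend on it until then. Put
$$\beta=20b+8,\qquad c=\theta^\beta,\qquad \sigma=\theta\kappa,\qquad s=\sigma^2,\qquad \tau=s^{-b}\eps^{1/2}.$$
The hypothesis reads $\eps\le s^{10b+4}$. Hence
\begin{equation}\label{eq:par}
\eps\le\tau^2,\qquad \tau^{1/2}\le s^{2b+1}\le\theta,\qquad \tau^{5/2}\le s\eps.
\end{equation}
Let $X=K_g\times\{\phi\in C^{k,\alpha}:\Pi\phi=0\}$, with norm $\max\{\sigma^{-1}\|v\|_0,\ \tau^{-3/2}|\phi|_k\}$. We write $O_1(t)$ for a map on the closed unit ball of $X$ which is bounded by $Ct$ together with its first derivative. With $H$ from Lemma \ref{lem:bumps}, set
$$h=H(1+v)+S\phi,\qquad \Psi(v,\phi)=Q_{g+h}-Q_g+\rho=\phi+\rho+q(h,h)+E(h).$$
In $C^{k+4,\alpha}$ we have $H(1+v)=O_1(\tau)$ and $S\phi=O_1(\tau^{3/2})$. So \eqref{eq:taylor}, \eqref{eq:H2} and \eqref{eq:par} give
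\begin{align*}
(I-\Pi)\Psi&=\phi+O_1(\tau^2),\\
\Pi\Psi&=\Pi\big(\rho-\rho(1+v)^2\big)+O_1(s\eps+\tau^{5/2})=-Lv+O_1(s\eps).
\end{align*}
Here $Lv=2\Pi(\rho v)$, and we used $\Pi(\rho v^2)=O_1(\sigma^2\eps)$. By \eqref{eq:kappa}, $L$ is invertible on $K_g$ with $\|L^{-1}\|\le(2\kappa\eps)^{-1}$. Since $s/\kappa=\theta\sigma$ and $\tau^2\le\theta\tau^{3/2}$, we obtain, as maps into $X$,
$$F:=\big(-L^{-1}\Pi\Psi,\ (I-\Pi)\Psi\big)=\mathrm{id}+O_1(\theta).$$

Fix $\theta$ so small that $\mathrm{id}-F$ maps the unit ball into itself with derivative of norm at most $1/2$. Its fixed point is a zero of $\Psi$. The metric $\hat g=g+h$ then has $Q_{\hat g}=Q_g-\rho$, is smooth by Lemma \ref{lem:split}, and satisfies $|h|_{k+4}\le C\tau\le C(\kappa^{-\beta}\eps)^{1/2}$.

At the fixed point $DF$ is invertible, so $D\Psi=\Gamma_{\hat g}\circ Dh$ maps onto $C^{k,\alpha}$. Hence $\ker\Gamma_{\hat g}^*=\{0\}$. Finally, in the variables $(v/\sigma,\phi/\tau^{3/2})$ the contraction acts on a fixed ball and depends continuously on $\rho$. So does its fixed point.
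\end{proof}

We can now show that $Q$-curvature can always be decreased.

\begin{proof}[Proof of Theorem \ref{thm:down}]
We may assume $k\ge1$. Put $\eps=|\rho|_k$ and $\mu=\eps/\max\rho\ge1$. Since $|\nabla\rho|\le C\eps$, we have $\rho\ge\frac12\max\rho$ on a ball of radius $c/\mu$. By Lemma \ref{lem:order}, condition \eqref{eq:kappa} holds with
$$\kappa=c'\mu^{-(n+2d+1)}$$
for a constant $c'\in(0,1]$. Let $N=\beta(n+2d+1)+1$ and $\ell=N(k+1)$. The interpolation inequality $\|\rho\|_{C^{k+1}}^N\le C\|\rho\|_{C^0}^{N-1}\|\rho\|_{C^\ell}$ gives
$$\kappa^{-\beta}\eps\le C\mu^{N-1}\eps=C\,\frac{\eps^N}{(\max\rho)^{N-1}}\le C\|\rho\|_{C^\ell}.$$
So Proposition \ref{prop:solve} applies when $\|\rho\|_{C^\ell}$ is small, and it gives the required metric.
\end{proof}

For the next two proofs, recall that a $Q$-singular metric has constant $Q$-curvature (\cite{CGY}, \cite[Theorem 1.2]{LY1}), and that $Q_{\lambda g}=\lambda^{-2}Q_g$ for constants $\lambda>0$.

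\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(c). Near a $Q$-rigid metric, no positive constant is attained as a $Q$-curvature.

(b)$\Rightarrow$(a). Every neighborhood of $\bar g$ is a neighborhood of some $g_j$. By \cite[Theorem 1.4]{LY1}, its image is a neighborhood of $Q_{g_j}=Q_{\bar g}$.

(c)$\Rightarrow$(b). We may assume that $\bar g$ is $Q$-singular, so $Q_{\bar g}$ is constant. There are metrics $g_j\to\bar g$ such that
$$\rho_j:=Q_{g_j}-Q_{\bar g}\ge0,\qquad\rho_j\not\equiv0.$$
Indeed, if $Q_{\bar g}\ne0$ we rescale $\bar g$, and if $Q_{\bar g}=0$ this is the meaning of (c). Note that $\rho_j\to0$ in $C^\infty$. Fix $k$. For large $j$, Theorem \ref{thm:down} gives non-$Q$-singular metrics $\hat g_j$ with $Q_{\hat g_j}=Q_{\bar g}$ and $\hat g_j\to\bar g$ in $C^k$. Since $k$ is arbitrary, a diagonal sequence proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
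If $K=\{0\}$, apply the inverse function theorem to $\phi\mapsto Q(\bar g+S_{\bar g}\phi)$ and use Lemma \ref{lem:split}. Otherwise $Q_{\bar g}$ is a constant $Q_0\ne0$. For $t=|\psi-Q_0|_k$ small and positive, put
$$\lambda=1-3t/Q_0\in(0,2),\qquad \rho=Q_0-\lambda\psi=3t-\lambda(\psi-Q_0).$$
Then $\rho\ge t$ and $|\rho|_k\le5t$. So Proposition \ref{prop:solve} applies with $g=\bar g$ and $\kappa=1/5$. It gives $\hat g$, continuous in $\psi$, with $Q_{\hat g}=\lambda\psi$ and $|\hat g-\bar g|_{k+4}\le Ct^{1/2}$. Set $g_\psi=\lambda^{1/2}\hat g$, and $g_{Q_0}=\bar g$. Continuity at $Q_0$ follows from the estimate.

For optimality, let $0\ne f\in K$, and suppose that $h$ is $C^2$-small with $Q_{\bar g+h}=Q_{\bar g}+tf$. Since $\int_Mf\,\Gamma_{\bar g}h\,dv_{\bar g}=0$, Lemma \ref{lem:second} gives
$$|t|\int_Mf^2dv_{\bar g}=\Big|\int_Mf\,(Q_{\bar g+h}-Q_{\bar g}-\Gamma_{\bar g}h)\,dv_{\bar g}\Big|\le C\|h\|_{C^2}^2.\qedhere$$
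\end{proof}

\section{Rigidity phenomena of Ricci-flat manifolds}

Let $\mathcal E(g)=\int_MR_g\,dv_g$. We shall show that $Q_g\ge0$ makes $|\mathcal E(g)|$ comparable to $\|Ric_g\|_0$, whereas near a Ricci-flat metric it is much smaller.

Let $\lambda(g)$ be the first eigenvalue of $-4\Delta_g+R_g$, and $e^{-f_g/2}$ its positive eigenfunction of unit $L^2$-norm. We need the following {\L}ojasiewicz--Simon inequality.

\begin{theorem}[Haslhofer--M\"uller \cite{HM}]\label{thm:HM}
If $\bar g$ is Ricci-flat, there are $\vartheta\in(0,\frac12]$ and a $C^{2,\alpha}$-neighborhood of $\bar g$ in which
$$|\lambda(g)|^{1-\vartheta}\le\|Ric_g+\nabla^2f_g\|_{L^2(e^{-f_g}dv_g)}.$$
\end{theorem}

\begin{corollary}\label{cor:loj}
If $\bar g$ is Ricci-flat, there are $\gamma\in(0,1]$ and a neighborhood of $\bar g$ in $\mathcal M$ in which $|\mathcal E(g)|\le C\|Ric_g\|_0^{1+\gamma}$.
\end{corollary}

\begin{proof}
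Let $w$ be the multiple of $e^{-f_g/2}$ with mean value $1$. It is $C^2$-close to $1$ and solves $4\Delta w=(R-\lambda)w$. Integration gives $\lambda\Vol(g)=\int_MRw\,dv_g$, so $|\lambda|\le C\|R\|_0$. The elliptic estimate then gives $\|w-1\|_2\le C\|R\|_0$. Hence
$$\|\nabla^2f_g\|_0\le C\|R\|_0,\qquad |\lambda\Vol(g)-\mathcal E(g)|\le C\|R\|_0^2.$$
By Theorem \ref{thm:HM}, $|\lambda|\le C\|Ric\|_0^{1/(1-\vartheta)}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RF}]
Suppose the theorem fails. Then there are $(M_j,g_j)$, not Ricci-flat, which satisfy the hypotheses with $\eps_j\to0$. The constants below are independent of $j$. For $g=g_j$, the inequality $Q_g\ge0$ reads
\begin{equation}\label{eq:sub}
|A_n|\Delta R+|B_n||Ric|^2\le C_nR^2.
\end{equation}
Integration gives $\|Ric\|_0\le C\|R\|_0\to0$. Multiplying \eqref{eq:sub} by $\eps_j-R\in[0,2\eps_j]$ and integrating gives
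$$\|\nabla R\|_0^2\le C\eps_j\|R\|_0^2.$$
The curvature and diameter bounds give a uniform Poincar\'e inequality (\cite{LiYau}). So $\|R\|_0^2\le C\eps_j\|R\|_0^2+C\mathcal E(g)^2$, and for large $j$
\begin{equation}\label{eq:lower}
0<\|Ric_{g_j}\|_0\le C|\mathcal E(g_j)|.
\end{equation}

We now smooth $g_j$ by the Ricci flow; see \cite{CLN} for the standard facts used here. The flows $g_j(t)$ exist on a common interval $[0,t_0]$ with uniformly bounded curvature. They satisfy
$$(\partial_t-\Delta)|Ric|^2\le C|Ric|^2,\qquad \frac{d}{dt}\mathcal E=\int(2|Ric|^2-R^2)\,dv.$$
Therefore
$$\|Ric_{g_j(t)}\|_0\le C\|Ric_{g_j}\|_0,\qquad |\mathcal E(g_j(t_0))-\mathcal E(g_j)|\le C\|Ric_{g_j}\|_0^2.$$
The metrics $g_j(t_0)$ have bounded diameter and volume bounded below. By Shi's estimates, each derivative of their curvature is bounded. By Cheeger--Gromov compactness, a subsequence converges smoothly, after pulling back by diffeomorphisms, to a metric on a closed manifold. The limit is Ricci-flat. Corollary \ref{cor:loj}, applied at this limit, yields
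$$|\mathcal E(g_j)|\le C\|Ric_{g_j}\|_0^{1+\gamma}$$
along the subsequence. Since $\|Ric_{g_j}\|_0\to0$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{Relation between $Q$-rigid and Ricci-flat metrics}

In dimension four, rigidity is governed by the Weyl functional $\mathcal W(g)=\int_M|W_g|^2dv_g$. Recall that $Q_{e^{2u}g}=e^{-4u}(P_gu+Q_g)$, where the Paneitz operator $P_g$ is elliptic and self-adjoint, and annihilates constants.

\begin{proposition}
Let $n=4$ and $Q_{\bar g}\equiv0$. If $\bar g$ is a local minimizer of $\mathcal W$, then it is $Q$-rigid. The converse holds if $\ker P_{\bar g}=\mathbb R$.
\end{proposition}

\begin{proof}
By \eqref{eq:GBC}, $4\int_MQ_g\,dv_g=\mathcal W(\bar g)-\mathcal W(g)$. This proves the first claim. If $\bar g$ is not a local minimizer, there are $g_j\to\bar g$ such that $Q_{g_j}$ has mean value $c_j>0$. If $\ker P_{\bar g}=\mathbb R$, then for large $j$ we can solve $P_{g_j}u_j=c_j-Q_{g_j}$ with $u_j\to0$ in $C^\infty$. The metrics $e^{2u_j}g_j$ converge to $\bar g$ and have positive $Q$-curvature.
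\end{proof}

We turn to dimension $16$, where \eqref{eq:Q} becomes
\begin{equation}\label{eq:Q16}
Q=-\frac1{30}\Delta R-\frac1{98}\Big(|Ric|^2-\frac{23}{25}R^2\Big).
\end{equation}
We look for a nilpotent group on which the minimum of $|Ric|^2/R^2$ over left-invariant metrics is exactly $23/25$. The critical points of this ratio are Lauret's nilsolitons (\cite{La}), and the weight argument below is standard in that theory. For their relation to quadratic curvature functionals, see also \cite{BCGV}.

Let $N$ be the simply connected two-step nilpotent group whose Lie algebra has basis $X_1,\dots,X_7$, $Y_1,\dots,Y_6$, $Z_1,Z_2,Z_3$ and nonzero brackets
\begin{align*}
[X_1,X_2]&=\sqrt2\,Z_1,&[X_1,X_5]&=\sqrt6\,Z_2,&[X_2,X_6]&=\sqrt6\,Z_3,\\
[X_3,X_4]&=\sqrt5\,Z_1,&[X_3,X_7]&=\sqrt3\,Z_2,&[X_4,X_7]&=\sqrt3\,Z_3.
\end{align*}
Let $\bar g$ be the left-invariant metric for which this basis is orthonormal.

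\begin{lemma}\label{lem:alg}
We have $R_{\bar g}=-25/2$ and $Q_{\bar g}=0$. Every left-invariant metric on $N$ has $Q\le0$.
\end{lemma}

\begin{proof}
The Lie algebra is graded by the following weights:
$$\begin{array}{c|ccccc}
&X_1,\dots,X_4&X_5,X_6,X_7&Y_1,\dots,Y_6&Z_1&Z_2,Z_3\\ \hline
w&15&17&23&30&32
\end{array}$$
They satisfy $\sum(w_a-23)=-25$ and $\sum(w_a-23)^2=575$. For a left-invariant metric on a nilpotent group, in an orthonormal basis with $[e_i,e_j]=\sum c_{ij}^le_l$, one has
$$Ric_{ab}=\frac14\sum_{i,j}c_{ij}^ac_{ij}^b-\frac12\sum_{j,l}c_{aj}^lc_{bj}^l,\qquad R=-\frac14\sum_{i,j,l}(c_{ij}^l)^2.$$
For $\bar g$ this gives $Ric=\frac12\operatorname{diag}(w_a-23)$. Thus $R=-25/2$ and $|Ric|^2=575/4=\frac{23}{25}R^2$, so $Q_{\bar g}=0$.

For any other left-invariant metric, apply the Gram--Schmidt process to our basis in order of decreasing weight. The span of the vectors of weight at least $w$ is unchanged, for every $w$. So in the new basis $c_{ij}^l\ne0$ implies $w_l\ge w_i+w_j$, and
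$$\sum_aw_aRic_{aa}=\frac14\sum_{i,j,l}(c_{ij}^l)^2(w_l-w_i-w_j)\ge0.$$
It follows that $23|R|\le\sum(w_a-23)Ric_{aa}\le\sqrt{575}\,|Ric|$. That is, $|Ric|^2\ge\frac{23}{25}R^2$, and \eqref{eq:Q16} gives $Q\le0$.
\end{proof}

On a small enough quotient of $N$, the non-invariant deformations can be handled by the second variation argument of \cite{FM,LY1}.

\begin{proof}[Proof of Theorem \ref{thm:nil}]
By rescaling $Z_1,X_4,Z_2,Z_3,X_5,X_6$ in this order, we can make all six structure constants equal to $1$. So $N$ has a cocompact lattice by Malcev's criterion (\cite{Ma}). Let $\Lambda_t$ be its image under the automorphism which multiplies vectors of weight $w$ by $t^w$, and let $M=\Lambda_t\backslash N$, with the metric $\bar g$. As $t\to0$, the local geometry is fixed and the diameter tends to zero. Hence the first nonzero eigenvalue $\lambda_1$ of $-\Delta$ tends to infinity (\cite{LiYau}).

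The left-invariant frame descends to $M$ and consists of divergence-free vector fields. For a tensor $T$, let $\langle T\rangle$ be the left-invariant tensor obtained by averaging its components in this frame. Averaging commutes with differential operators which have constant coefficients in the frame. Among these are $\nabla$ and $\delta$ for $\bar g$, and $\Gamma_{g_0}$ for any left-invariant metric $g_0$.

Suppose $\langle h\rangle=0$ and $\delta h=0$. By \eqref{eq:lin},
$$R'h=-\Delta\tr h+O(|h|),\qquad Ric'h=-\tfrac12(\Delta h+\nabla^2\tr h)+O(|h|).$$
We insert this in \eqref{eq:qmain} with $f=1$ and integrate by parts, using $\delta h=0$. This gives
$$\int_Mq_{\bar g}(h,h)\,dv_{\bar g}=\frac{B_{16}}4\|\Delta h\|_0^2+\Big(\frac{A_{16}}2+\frac{B_{16}}4+C_{16}\Big)\|\Delta\tr h\|_0^2+O(\|h\|_1\|h\|_2).$$
The second coefficient is $-\frac1{60}-\frac1{392}+\frac{23}{2450}<0$. The Bochner formula gives $\|h\|_2^2\le\|\Delta h\|_0^2+C\|h\|_1^2$. The components of $h$ and $\nabla h$ have mean zero, so $\lambda_1\|h\|_1^2\le C\|h\|_2^2$. All these constants are independent of $t$. We can therefore fix $t$ so small that, for some $c>0$ and all such $h$,
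\begin{equation}\label{eq:coercive}
\int_Mq_{\bar g}(h,h)\,dv_{\bar g}\le-c\|h\|_2^2.
\end{equation}

Now let $g$ be close to $\bar g$ in $\mathcal M$, with $Q_g\ge0$. By the slice theorem (\cite{E,FM}), we may pull $g$ back by a diffeomorphism so that $\delta(g-\bar g)=0$ and $g$ remains $C^2$-close to $\bar g$. Write $g=g_0+h$ with $g_0=\langle g\rangle$. Then $\langle h\rangle=0$ and $\delta h=0$.

Put $\mathscr F(g)=\int_MQ_g\,dv_{\bar g}$. We have $\mathscr F(g_0)\le0$ by Lemma \ref{lem:alg}. Also $D\mathscr F_{g_0}h=0$, because $\langle\Gamma_{g_0}h\rangle=\Gamma_{g_0}\langle h\rangle=0$. By Lemma \ref{lem:second}, $\mathscr F$ is the integral of a smooth function of the $2$-jet of the metric. Taylor's formula at $g_0$ and \eqref{eq:coercive} thus give
$$0\le\mathscr F(g)\le\mathscr F(g_0)+\int_Mq_{\bar g}(h,h)\,dv_{\bar g}+C\|g-\bar g\|_{C^2}\|h\|_2^2\le0$$
when $g$ is close enough to $\bar g$. Hence $Q_g\equiv0$, and $\bar g$ is $Q$-rigid.
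\end{proof}

\begin{remark}
If we first multiply $\bar g$ by a large constant and then take $t$ small, we obtain $Q$-flat metrics which are not Ricci-flat and have arbitrarily small curvature and diameter. So the volume bound in Theorem \ref{thm:RF} cannot be dropped.
\end{remark}

\end{document}
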